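# Convergence and the small parameter of the gauge-invariant strong-field expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove error bounds for the gauge-invariant expansion of the ionization amplitude in powers of the atomic potential, in the dipole approximation and with the Coulomb potential included. The expansion converges in operator norm for every finite pulse. So does the conventional strong-field series, which has been reported to diverge. We then identify the small parameter. If a pulse of fixed shape has amplitude $E_0$ and its electric field has zeros of order at most $m$, the error after order $N$ is $O(E_0^{-(N+1)/(2m+3)})$, uniformly over initial states. The exponent $1/(2m+3)$ of the parameter is optimal. For short-range potentials and linear polarization the same bound holds uniformly in the pulse duration. For short-range potentials we also show that a sufficiently strong monochromatic field of any given frequency and polarization ionizes every state completely.

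## 1. Introduction

Ionization by intense laser light is commonly calculated in the strong field approximation (SFA) of Keldysh, Faisal and Reiss [1–3]. The released electron is propagated exactly in the laser field, and the atomic potential is restored through a series whose terms describe direct emission and repeated rescattering [4].

A known difficulty is that the truncated series depends on the gauge [5]. Faisal [6] and Vanne and Saenz [7] traced this to the partition of the Hamiltonian. Bechler and Ślęczka [8] collected all terms of equal order in the potential and obtained an expansion that is gauge invariant in each order. They left its convergence open and expected it to be suited mainly to subfemtosecond pulses. Galstyan et al. [9] later sorted the SFA schemes into gauge-invariant families and computed high orders for hydrogen. From these computations it was concluded, though without proof, that the Coulomb series diverges, and a Faddeev-like replacement was proposed [10].

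Rigorous strong-field results mostly concern the zeroth order. Fring, Kostrykin and Schrader noted that convergence had not been established [11]. They proved that the exact evolution approaches the Volkov evolution on each fixed state as $E_0\to\infty$ [12]. Fröhlich, Pizzo and Schlein [13] obtained a rate for regular, exponentially localized states and fixed pulse duration, equal to $E_0^{-1/4}$ for a rectangular pulse. Convergence of the whole series was shown for the one-dimensional delta potential [14]. For singular potentials in three dimensions, qualitative convergence can be extracted from Yajima's construction of the propagator [15], but those estimates do not improve as the field grows. For periodic fields, ionization is understood at small amplitude [16], and at arbitrary amplitude in special models [17].

In this paper we show that the expansion of [8] is governed by one gauge-invariant number $\epsilon$. The term of order $n$ has norm at most $2\epsilon^n$, and

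$$
\epsilon\le C Z\left[\frac{(1+\omega T)^{m+2}}{E_0\,\omega^m}\right]^{1/(2m+3)} .
$$

Here $|V|\le Z/r$, $\omega$ is the frequency, $T$ is the duration, $m$ is the highest order of a zero of the field, and $C$ depends only on the pulse shape. Section 2 gives explicit bounds valid for every field, which exclude the reported divergence. The main results follow in Section 3, which proves the inequality above and the optimality of its power of $E_0$, and in Section 4, which removes the dependence on $T$ for short-range potentials.

We use Kato's factorization of the potential [18], applied to time-dependent and moving potentials in [19,20], and a bisection of time-ordered integrals of the kind used by Christ and Kiselev [21]. Beceanu and Soffer [20] showed that Brownian motion of a potential destroys its bound states. Section 4 gives a counterpart for the smooth, deterministic motion produced by a laser.

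## 2. The gauge-invariant expansion and its convergence

In atomic units and the velocity gauge, the Hamiltonian is

$$
H(t)=H_F(t)+V,\qquad H_F(t)=\tfrac12[\mathbf p+\mathbf A(t)]^2,\qquad |V(\mathbf r)|\le Z/r. \tag{1}
$$

The potential $V$ is real. The field $\mathbf E=-\dot{\mathbf A}$ is continuous on $[t_i,t_f]$, and $T=t_f-t_i$. By Hardy's inequality and Kato's existence theorem [22], the unitary propagator $U(t,s)$ exists, and initial states in the Sobolev space $H^2$ evolve continuously in $H^2$.

Put $u=t-s$ and $\boldsymbol\alpha(t)=\int_{t_i}^t\mathbf A\,dt'$. Up to a phase independent of the coordinates, the Volkov propagator $U_F(t,s)$ generated by $H_F$ has the kernel

$$
(2\pi iu)^{-3/2}\exp\!\left[\frac{i}{2u}\,|\mathbf r-\mathbf r'-\boldsymbol\alpha(t)+\boldsymbol\alpha(s)|^2\right]. \tag{2}
$$

Taking the Hilbert–Schmidt norm gives, for square-integrable functions $h$ and $h'$,

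$$
\|h\,U_F(t,s)\,h'\|\le(2\pi|u|)^{-3/2}\|h\|_2\|h'\|_2. \tag{3}
$$

Write $V=w\sigma w$, with $w=|V|^{1/2}$ and $\sigma(\mathbf r)=\pm1$. Expanding the square in (2) shows that $U_F$ is a Fourier transform, evaluated at $\mathbf r/u$, placed between two multiplications by phase factors. The field enters only through these factors, and they commute with $w$. Kato's inequality $1/r\le(\pi/2)|\mathbf p|$ [23] states that $\||\mathbf p|^{-1/2}r^{-1/2}\|\le\sqrt{\pi/2}$. Hence, for every field,

$$
\|w\,U_F(t,s)\,w\|\le Z\sqrt{\pi/2}\;|t-s|^{-1/2}. \tag{4}
$$

The product is first defined as a form on the domain of $w$ and then extended by continuity.

Let $\mathcal H=L^2([t_i,t_f]\times\mathbb R^3)$. Define $B:L^2(\mathbb R^3)\to\mathcal H$ and $K:\mathcal H\to\mathcal H$ by

$$
(B\phi)(t)=wU_F(t,t_i)\phi,\qquad (K\xi)(t)=\int_{t_i}^t ds\,wU_F(t,s)w\,\xi(s). \tag{5}
$$

The operator $BB^\dagger$ has the same kernel as $K$ without the restriction $s<t$, so

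$$
BB^\dagger=K+K^\dagger. \tag{6}
$$

We repeatedly use Schur's test: if the row and column integrals of the norm of a kernel are at most $S$, the operator has norm at most $S$. By (4), $K$ is bounded. Equation (6), read first as a form identity on a dense set, then shows that $B$ is bounded. The $n$-fold convolution of $u^{-1/2}$ on $u>0$ equals $\pi^{n/2}u^{n/2-1}/\Gamma(n/2)$, and $\int_{t_i}^{t_f}|t-s|^{-1/2}ds\le\sqrt{8T}$. Therefore

$$
\|(K\sigma)^n\|\le\frac{y^n}{\Gamma(n/2+1)},\qquad \|B\|^2\le2y,\qquad y=\pi Z\sqrt{T/2}. \tag{7}
$$

For $\phi\in H^2$, the exact state $\psi(t)=U(t,t_i)\phi$ satisfies

$$
\psi(t)=U_F(t,t_i)\phi+(\mathcal L\psi)(t),\qquad (\mathcal L\psi)(t)=-i\int_{t_i}^t ds\,U_F(t,s)V\psi(s). \tag{8}
$$

In terms of $\xi=w\psi\in\mathcal H$, this gives

$$
(1+iK\sigma)\xi=B\phi,\qquad \psi(t_f)=U_F(t_f,t_i)\,(\phi-iB^\dagger\sigma\xi). \tag{9}
$$

By (7), the Neumann series for $(1+iK\sigma)^{-1}$ converges for all $Z$ and $T$. Since $H^2$ is dense, we obtain the norm-convergent expansion

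$$
U(t_f,t_i)=\sum_{n\ge0}U^{(n)},\qquad U^{(0)}=U_F(t_f,t_i),\qquad U^{(n)}=(-i)^nU^{(0)}B^\dagger\sigma(K\sigma)^{n-1}B, \tag{10}
$$

with the field-independent bound

$$
\boxed{\;\|U^{(n)}\|\le\frac{2\,(\pi Z\sqrt{T/2})^{\,n}}{\Gamma\!\left(\frac{n+1}{2}\right)},\qquad n\ge1.\;} \tag{11}
$$

The amplitudes $M^{(n)}=\langle\phi_f|U^{(n)}|\phi_i\rangle$ are those of [8]. There a known overlap is also subtracted from $M^{(0)}$ when the final state is approximated, which does not affect the remainder

$$
R_N=U(t_f,t_i)-\sum_{n\le N}U^{(n)} .
$$

By Bessel's inequality, $\|R_N\|$ bounds the error of the ionization amplitude in $L^2(d^3p)$, for plane-wave and exact continuum final states alike.

A gauge transformation with any real function $\chi(\mathbf r,t)$ replaces $U_F(t,s)$ by $e^{i\chi(t)}U_F(t,s)e^{-i\chi(s)}$. Since $e^{i\chi}$ commutes with $w$ and $\sigma$, each $U^{(n)}$ acquires only the two end-point phases, which cancel against those of the states. Also $K$ becomes $e^{i\chi}Ke^{-i\chi}$, so the number

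$$
\epsilon=\|K\| \tag{12}
$$

is gauge invariant. Equation (6) gives $\|B\|^2\le2\epsilon$, and hence

$$
\|U^{(n)}\|\le2\epsilon^n,\qquad \|R_N\|\le\frac{2\epsilon^{N+1}}{1-\epsilon}\quad\text{if }\epsilon<1. \tag{13}
$$

The conventional SFA series is controlled by the same operators. Work in the length or velocity gauge, and put $F(t)=H_F(t)-\mathbf p^2/2$. Let $\phi_i(t)$ be a normalized stationary bound state with $r\phi_i\in L^2$. The series is

$$
\phi_i+\sum_{n\ge0}\mathcal L^n\psi_0,\qquad \psi_0(t)=-i\int_{t_i}^tds\,U_F(t,s)F(s)\phi_i(s),
$$

where repeated applications of $\mathcal L$ are understood in the factorized form used in (10). Integrating $\partial_s[U_F(t,s)\phi_i(s)]=iU_F(t,s)[F(s)-V]\phi_i(s)$, as in [8], gives

$$
\psi_0(t)=U_F(t,t_i)\phi_i(t_i)-\phi_i(t)+(\mathcal L\phi_i)(t).
$$

The partial sums therefore telescope:

$$
\Big(\phi_i+\sum_{n\le N}\mathcal L^n\psi_0\Big)(t_f)=\sum_{n\le N}U^{(n)}\phi_i(t_i)+G_N,\qquad G_N=(-i)^{N+1}U^{(0)}B^\dagger\sigma(K\sigma)^Nw\phi_i. \tag{14}
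$$

When $\mathbf A(t_i)=\mathbf A(t_f)=0$, the whole gauge dependence lies in $G_N$. With $\bar V=\langle\phi_i|\,|V|\,|\phi_i\rangle$, we have

$$
\|G_N\|\le\sqrt{2\epsilon T\bar V}\;\min\left\{\epsilon^N,\ \frac{y^N}{\Gamma(N/2+1)}\right\}. \tag{15}
$$

Thus *the conventional series converges to the exact state in both gauges, for every finite pulse*.

Convergence can be slow. Take $\mathbf A=0$ and $V=-Z/r$, and let $\phi$ be the normalized ground state. By (11), $W(\lambda)=\sum\lambda^nU^{(n)}$ is entire. For $\lambda>0$ it is the propagator for charge $\lambda Z$, whose ground state is $e^{-\lambda Zr}$, so

$$
\int d^3r\,e^{-\lambda Zr}\,W(\lambda)\phi=e^{i\lambda^2Z^2T/2}\int d^3r\,e^{-\lambda Zr}\phi .
$$

Both sides are analytic for $\operatorname{Re}\lambda>0$, so the identity holds there. The modulus of the last integral, divided by $\|e^{-\lambda Zr}\|_2$, is $8(\operatorname{Re}\lambda)^{3/2}/|1+\lambda|^3$. Taking $\lambda=\Lambda e^{-i\pi/4}$ and using the Schwarz inequality, we find

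$$
\sum_n\Lambda^n\|U^{(n)}\phi\|\ge\frac{4\Lambda^{3/2}}{(1+\Lambda)^3}\,e^{\Lambda^2Z^2T/2},\qquad\Lambda>0. \tag{16}
$$

A bound of the form $C^n/\Gamma(\beta n+1)$ would limit the left side to growth like $\exp(C'\Lambda^{1/\beta})$. Hence the value $\beta=1/2$ in (11) cannot be increased. Setting $\Lambda=1$ shows that the norms of the terms add up to at least $\frac12e^{Z^2T/2}$, although their sum is a unit vector. Without help from the field, convergence for large $T$ relies on large cancellations.

## 3. The small parameter of the expansion

Let $\mathbf E(t)=E_0\mathbf f(\omega t)$. The shape $\mathbf f$ is defined on an interval $I$, possibly unbounded, containing $[\omega t_i,\omega t_f]$. We assume that $\mathbf f$ has bounded continuous derivatives up to order $m+1$ and that

$$
\inf_{x\in I}\ \max_{0\le j\le m}|\mathbf f^{(j)}(x)|>0. \tag{17}
$$

On a compact interval, (17) says that the zeros of the field have order at most $m$, with $m=0$ if there are none. Every nonzero shape analytic on a compact interval satisfies it for some $m$. We put $k=m+2$ and $\alpha_0=E_0/\omega^2$.

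By (17) and the derivative bounds, there are $\delta,d>0$ with the following property. On each subinterval of $I$ of length at most $d$, some $j\le m$ and some fixed unit vector $\mathbf e$ satisfy $\mathbf e\cdot\mathbf f^{(j)}\ge\delta$. Up to (26), the constants $C$ depend only on $m$, $\delta$ and $d$.

### 3.1. Time spent near the nucleus

The position operator under Volkov evolution is

$$
\mathbf X(t)=U_F(t,t_i)^\dagger\,\mathbf r\,U_F(t,t_i)=\mathbf r+(t-t_i)\mathbf p+\boldsymbol\alpha(t),\qquad\ddot{\boldsymbol\alpha}=-\mathbf E. \tag{18}
$$

Let $J$ be a time interval of length at most $d/\omega$, with associated $j$ and $\mathbf e$. The Weyl relations give

$$
e^{iq\mathbf e\cdot\mathbf X(t)}=e^{iq\mathbf e\cdot\mathbf r/2}\;e^{iq\mathbf e\cdot[(t-t_i)\mathbf p+\boldsymbol\alpha(t)]}\;e^{iq\mathbf e\cdot\mathbf r/2}.
$$

The outer factors are unitary and independent of time. The middle factor is a phase in momentum space. Its time derivative of order $j+2$ has modulus at least $\delta|q|E_0\omega^j$, whatever the value of $\mathbf p$.

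Van der Corput's lemma [24] states that $|\int_Je^{iS(t)}dt|\le c_l\gamma^{-1/l}$ if $S$ is real, $l\ge2$ and $|S^{(l)}|\ge\gamma$ on $J$. The constant $c_l$ depends only on $l$. We apply it with $l=j+2\le k$ when $|q|\alpha_0\ge1$, and otherwise bound the integral by $d/\omega$. In both cases

$$
\Big\|\int_Jdt\,e^{iq\mathbf e\cdot\mathbf X(t)}\Big\|\le\frac C\omega\,(|q|\alpha_0)^{-1/k}. \tag{19}
$$

Let $h_a(\mathbf r)=e^{-r^2/4a^2}$, and define

$$
\tau_a=\Big\|\int_{t_i}^{t_f}dt\,h_a^2(\mathbf X(t))\Big\| .
$$

This measures the longest mean time that any Volkov wave packet spends within a distance of order $a$ from the nucleus. Divide the pulse into at most $1+\omega T/d$ intervals $J$. On each of them use

$$
h_a^2(\mathbf r)\le e^{-(\mathbf e\cdot\mathbf r)^2/2a^2}=\frac a{\sqrt{2\pi}}\int dq\,e^{-a^2q^2/2}e^{iq\mathbf e\cdot\mathbf r}.
$$

The singularity $|q|^{-1/k}$ in (19) is integrable because $k\ge2$. Hence, for all $a>0$,

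$$
\tau_a\le\frac{C(1+\omega T)}\omega\Big(\frac a{\alpha_0}\Big)^{1/k}\equiv\ell^2\Big(\frac a\ell\Big)^{1/k}. \tag{20}
$$

The length defined by the last equality is

$$
\ell=C\left[\frac{(1+\omega T)^{m+2}}{E_0\omega^m}\right]^{1/(2m+3)}. \tag{21}
$$

### 3.2. Time ordering

The bound (20) concerns an unordered time integral, whereas $K$ is time ordered. Restoring the ordering costs a logarithm. We do this separately for each pair of length scales, so that the logarithms can be summed without loss.

Let $K_{ab}$ have the kernel $h_aU_F(t,s)h_b$ for $s<t$, and put $c=\sqrt{ab}$. Since $\|h_a\|_2^2=(2\pi a^2)^{3/2}$, unitarity and (3) give

$$
\|h_aU_F(t,s)h_b\|\le\min\{1,(c^2/u)^{3/2}\}. \tag{22}
$$

Schur's test yields $\|K_{ab}\|\le3c^2$, which we use for $c\le\ell$.

For $c>\ell$, set $\theta=\ell^2(c/\ell)^{1/k}$. On a rectangle $t\in J$, $s\in J'$, the kernel $h_aU_F(t,s)h_b$ defines the operator $B_{a,J}B_{b,J'}^\dagger$. Here $B_{a,J}$ is $B$ with $w$ replaced by $h_a$ and time restricted to $J$. Its norm is at most $\sqrt{\tau_a\tau_b}\le\theta$. The same bound holds for a family of rectangles with pairwise disjoint $t$-sides and pairwise disjoint $s$-sides, because the operator is then a direct sum.

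Divide the time axis into cells of length $L=2^P\theta$, where $P=\lceil3\log_2(c^2/\theta)\rceil$. All sets below are intersected with $[t_i,t_f]^2$. The region $s<t$ splits into three parts.

1. If $s$ and $t$ lie in cells that are neither equal nor adjacent, then $u\ge L\ge c^6/\theta^2$. By (22), this part has norm at most $2c^3L^{-1/2}\le2\theta$.
2. Adjacent cells form one family of rectangles and contribute at most $\theta$.
3. Within a cell, bisection splits the triangle $s<t$ into a square and two smaller triangles. After $P$ bisections we have $P$ families of squares, each contributing at most $\theta$. The remaining triangles have $u\le\theta$ and contribute at most $\theta$, by (22).

The total is at most $(P+4)\theta$. With $x=c/\ell>1$, we have $1<c^2/\theta\le x^2$ and $\theta\le\ell^2x^{1/2}$. Therefore

$$
\|K_{ab}\|\le\Phi(\sqrt{ab}),\qquad\Phi(\ell x)=\ell^2\begin{cases}3x^2,&x\le1,\\ x^{1/2}(5+6\log_2x),&x>1.\end{cases} \tag{23}
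$$

We now sum over scales. If $w\le w'$ pointwise, the operator built from $w$ is obtained from the one built from $w'$ by multiplying on both sides by $w/w'\le1$. It thus suffices to take $w^2=Z/r$. Then

$$
w^2=\int_0^\infty\frac{da}a\,v_a^2,\qquad v_a=(2/\pi)^{1/4}(Z/a)^{1/2}h_a .
$$

For $\xi\in\mathcal H$ with compact support away from $r=0$, put $\xi_a=v_a\xi/w$. Then $w\xi=\int v_a\xi_a\,da/a$ and $\int\|\xi_a\|^2da/a=\|\xi\|^2$. For two such functions,

$$
|\langle\xi'|K|\xi\rangle|\le Z\sqrt{\frac2\pi}\iint\frac{da}a\frac{db}b\,\frac{\Phi(\sqrt{ab})}{\sqrt{ab}}\,\|\xi'_a\|\,\|\xi_b\|. \tag{24}
$$

With respect to the measure $db/b$, every row integral of this symmetric kernel equals $2\int_0^\infty\Phi(c)\,dc/c^2$. By (23),

$$
\int_0^\infty\Phi(c)\frac{dc}{c^2}=\ell\Big(3+10+\frac{24}{\ln2}\Big)<48\,\ell. \tag{25}
$$

Schur's test and density give $\epsilon\le80Z\ell$, that is,

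$$
\boxed{\;\epsilon\le CZ\left[\frac{(1+\omega T)^{m+2}}{E_0\,\omega^m}\right]^{1/(2m+3)}.\;} \tag{26}
$$

This holds for every potential in (1), every polarization and all $E_0$, $\omega$ and $T$. Once its right side is at most $1/2$, equation (13) gives $\|R_N\|\le4\epsilon^{N+1}$ for all $N$ simultaneously. For a fixed pulse shape and interval,

$$
\|R_N\|=O\big(E_0^{-(N+1)/(2m+3)}\big). \tag{27}
$$

By (15), the gauge-dependent part of the conventional SFA is $O(\epsilon^{N+1/2})$. It tends to zero even for the direct amplitude, $N=0$.

### 3.3. Optimality of the exponent

Suppose that $V\le0$ everywhere and that $V\le-Z'/r$ near the origin, with $Z'>0$. Fix the shape and the interval, and let $m$ be the smallest integer for which (17) holds on that interval. There is then a time $t_0$ with $|\mathbf E(t)|\le CE_0|t-t_0|^m$. In this subsection, constants may depend on all data except $E_0$.

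Put $\ell_0=E_0^{-1/(2m+3)}$. For large $E_0$, choose an interval $J\subset[t_i,t_f]$ of length $\ell_0^2$ with end point $t_0$. Choose a normalized $\phi$ whose Volkov evolution at $t_0$ is a Gaussian of width $\ell_0$, centred at the nucleus, with zero mean velocity. From (18),

$$
\mathbf X(t)=\mathbf X(t_0)+(t-t_0)\dot{\mathbf X}(t_0)-\int_{t_0}^tds\,(t-s)\mathbf E(s).
$$

For $t\in J$, the three terms acting on $\phi$ have norms at most $C\ell_0$, $C\ell_0^2/\ell_0$ and $CE_0\ell_0^{2m+4}=C\ell_0$. Hence $\langle\mathbf X(t)^2\rangle\le C_1^2\ell_0^2$.

By Chebyshev's inequality, $|\mathbf X(t)|\le2C_1\ell_0$ with probability at least $3/4$. For large $E_0$, the mean of $|V|$ is therefore at least $3Z'/(8C_1\ell_0)$ throughout $J$. We may take $\sigma=-1$, and so

$$
2\epsilon\ge\|U^{(1)}\|=\|B^\dagger B\|\ge\|B\phi\|^2\ge\frac{3Z'}{8C_1}\,\ell_0. \tag{28}
$$

Next, $U^{(2)}=-U^{(0)}B^\dagger KB$. By (6), the Hermitian part of $B^\dagger KB$ is $\frac12(B^\dagger B)^2$, so $\|U^{(2)}\|\ge\frac12\|U^{(1)}\|^2$. Combining these lower bounds with $R_N=U^{(N+1)}+R_{N+1}$, (26) and (27), we obtain

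$$
\boxed{\;\epsilon\asymp\|R_0\|\asymp E_0^{-1/(2m+3)},\qquad\|R_1\|\asymp E_0^{-2/(2m+3)}.\;} \tag{29}
$$

Here $\asymp$ means that the ratio stays between two positive constants as $E_0\to\infty$. These are the exact orders of the worst-case errors of the two approximations in [8], namely $M^{(0)}$ and $M^{(0)}+M^{(1)}$. A particular fixed initial state may have a smaller error.

## 4. Pulses of arbitrary duration

The growth of (26) with $T$ allows for an electron that returns to the core in every cycle. For a short-range potential, spreading of the wave packet makes these returns summable.

We fix $\omega$, take $E_0\ge2$, and assume that $V$ satisfies (1) and is integrable. Constants in this section depend on $V$, $\omega$, $m$, $\delta$ and $d$, but not on $E_0$, $t_i$ or $t_f$.

### 4.1. Arbitrary polarization

Let $\epsilon_L$ be the supremum of $\|K\|$ over subintervals of length at most $L$. By (26),

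$$
\epsilon_L\le C(L^k/E_0)^{1/(2k-1)},\qquad L\ge1 .
$$

Divide time into cells of length $L$. The part of $K$ within single cells has norm at most $\epsilon_L$. The part joining adjacent cells is a direct sum of operators $B_JB_{J'}^\dagger$, and has norm at most $2\epsilon_L$ by (6). The rest has $u\ge L$ and is bounded by (3). Thus

$$
\epsilon\le3\epsilon_L+\|V\|_1L^{-1/2}. \tag{30}
$$

Choosing $L=E_0^{2/(4k-1)}$ balances the two terms and gives

$$
\boxed{\;\epsilon\le C\,E_0^{-1/(4m+7)}\quad\text{for all }T.\;} \tag{31}
$$

### 4.2. Linear polarization

The optimal exponent can be recovered when the field points along $z$ and

$$
|V(\mathbf r)|\le\frac Z{r(1+r^2)^3} \tag{32}
$$

for some $Z$. Exponentially screened Coulomb potentials satisfy this condition. Write $\mathbf r=(\boldsymbol\rho,z)$. Then $w\le h(z)w_\perp(\boldsymbol\rho)$, where

$$
h^2=\frac1{1+z^2},\qquad w_\perp^2=\frac Z{\rho(1+\rho^2)^2}.
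$$

We need a standard fact about kernels. Multiplying a kernel by $e^{i\nu(t-s)}$ is a unitary conjugation. Multiplying it by $\mu(t-s)$, where $\mu(u)=\int\hat\mu(\nu)e^{i\nu u}d\nu$, therefore increases the operator norm by at most the factor

$$
\|\hat\mu\|_1\le\big(\|\mu\|_2\|\mu'\|_2\big)^{1/2}. \tag{33}
$$

This is Carlson's inequality. It follows from the Schwarz inequality with weight $\lambda+\nu^2/\lambda$, optimization over $\lambda>0$, and Plancherel's theorem.

Choose a smooth even function $\eta_0$ equal to one on $[-1,1]$ and supported in $[-2,2]$. Set $\eta(u)=\eta_0(u)-\eta_0(2u)$ for $u>0$, and $\eta(u)=0$ otherwise. Then

$$
K=K_0+\sum_{L=2,4,8,\dots}K_L,
$$

where $K_0$ and $K_L$ have the kernel of $K$ multiplied by $\eta_0(u)$ and $\eta(u/L)$, respectively. The operator $K_0$ involves only equal or adjacent cells of length $2$, so

$$
\|K_0\|\le3\|\hat\eta_0\|_1\,\epsilon_2\le CE_0^{-1/(2k-1)}. \tag{34}
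$$

To bound $K_L$, replace $w$ by $hw_\perp$ and factorize $U_F(t,s)=U_\parallel(t,s)\,e^{-iu\mathbf p_\perp^2/2}$. For fixed $\boldsymbol\rho$ and $\boldsymbol\rho'$, the resulting kernel is $w_\perp(\boldsymbol\rho)\,Q\,w_\perp(\boldsymbol\rho')$. The operator $Q$ acts on functions of $(t,z)$ and has the kernel

$$
\mu(t-s)\,hU_\parallel(t,s)h,\qquad\mu(u)=\frac{\eta(u/L)}{2\pi iu}\,e^{iD^2/2u},\qquad D=|\boldsymbol\rho-\boldsymbol\rho'|.
$$

The function $\mu$ is supported in $[L/2,2L]$. It satisfies $\|\mu\|_2\le CL^{-1/2}$ and $\|\mu'\|_2\le CL^{-3/2}(1+D^2)$. By (33),

$$
\|\hat\mu\|_1\le CL^{-1}(1+D^2)^{1/2}. \tag{35}
$$

Divide time into cells of length $2L$. Because of the support of $\mu$, we may first restrict $hU_\parallel h$ to the full diagonal squares and the adjacent squares with $s<t$. These are two families of rectangles, so the restricted operator has norm at most

$$
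2\sup_{|J|\le2L}\Big\|\int_Jdt\,h^2(X_z(t))\Big\|\le CLE_0^{-1/k}. \tag{36}
$$

Here we used $h^2(z)=\frac12\int e^{-|q|}e^{iqz}dq$ and applied (19), with $\mathbf e=\pm\mathbf e_z$, on at most $CL$ subintervals.

The powers of $L$ in (35) and (36) cancel: transverse spreading compensates for the number of returns. Hence $\|Q\|\le CE_0^{-1/k}(1+D^2)^{1/2}$. The Schwarz inequality in the transverse variables gives

$$
\|K_L\|^2\le\iint d^2\rho\,d^2\rho'\,w_\perp^2(\boldsymbol\rho)\,w_\perp^2(\boldsymbol\rho')\,\|Q\|^2\le CE_0^{-2/k},
$$

since $\int w_\perp^2(1+\rho^2)\,d^2\rho$ is finite. Independently, (3) gives $\|K_L\|\le CL^{-1/2}$. Using the first bound for $L\le E_0^{2/k}$ and the second for larger $L$, we find

$$
\sum_L\|K_L\|\le CE_0^{-1/k}\ln E_0 .
$$

Since $1/k>1/(2k-1)$, this is dominated by the right side of (34). We conclude that

$$
\boxed{\;\epsilon\le C\,E_0^{-1/(2m+3)}\quad\text{for all }T.\;} \tag{37}
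$$

The error estimate (27) then holds uniformly in the number of cycles.

### 4.3. Complete ionization

Let the field act for all $t\ge t_i$ and satisfy (17). Take $E_0$ so large that (31) gives $\epsilon\le1/2$ for every $t_f$. Then $\|B\|\le1$, and for normalized $\phi\in H^2$ equation (9) implies

$$
\int_{t_i}^\infty dt\,\|w\psi(t)\|^2\le4. \tag{38}
$$

By (8), for $t'>t$,

$$
\|U_F(t',t_i)^\dagger\psi(t')-U_F(t,t_i)^\dagger\psi(t)\|\le\Big(\int_t^{t'}ds\,\|w\psi(s)\|^2\Big)^{1/2}.
$$

The right side tends to zero as $t\to\infty$. There is thus a state $\phi_+$ such that $\|\psi(t)-U_F(t,t_i)\phi_+\|\to0$.

By (2), the Volkov evolution of an integrable state is uniformly $O(t^{-3/2})$. Approximating $\phi_+$ by integrable states, and a general initial state by states in $H^2$, we obtain

$$
\boxed{\;\lim_{t\to\infty}\int_{r<R}d^3r\,|\psi(\mathbf r,t)|^2=0\;} \tag{39}
$$

for every $R$ and every square-integrable initial state.

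A monochromatic field of any polarization satisfies (17) with $m\le1$. For each frequency and each integrable potential obeying (1), ionization is therefore complete at *every* amplitude above a finite threshold. In particular there are no Floquet bound states above that threshold, since their periodic probability density would contradict (39).

## 5. Examples

The H$^-$ model of [8] is $V=-(1+1/r)e^{-1.56r}$. It satisfies (1) with $Z=1$, the assumptions of Section 3.3, and (32) with a larger constant. The pulse of [8] has the vector potential $(E_0/\omega)e^{-t^2/2\tau^2}\sin(\omega t+\varphi)$. Its electric field is

$$
E(t)=-E_0\,e^{-t^2/2\tau^2}\sqrt{1+\zeta^2}\,\cos(\omega t+\varphi+\arctan\zeta),\qquad\zeta=\frac t{\omega\tau^2}.
$$

The argument of the cosine has a positive derivative, so all zeros are simple. On any fixed interval containing a zero we have $m=1$, whatever the carrier-envelope phase. By (29), the operator errors of the direct and rescattering approximations are exactly of order $E_0^{-1/5}$ and $E_0^{-2/5}$. For the same potential in a linearly polarized monochromatic field, (37) gives these rates uniformly in time.

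For hydrogen in a field that does not vanish during the pulse, such as a rectangular pulse or a segment of a circularly polarized wave, $m=0$. At fixed $\omega T$, the parameter is of order $(Z^3/E_0)^{1/3}$, the cube root of the ratio of the atomic field to the laser field. For the rectangular pulse this improves the zeroth-order rate $E_0^{-1/4}$ of [13] to $E_0^{-1/3}$. It also removes the conditions on the initial state and gives $E_0^{-(N+1)/3}$ at order $N$.

The divergence reported in [9,10] was inferred from about fifteen orders, for hydrogen in a four-cycle pulse with $\omega=0.7$, so that $T\approx36$. Equations (11), (14) and (15) prove that this series converges. They are compatible with the observed initial growth, since the bound (11) starts to decrease only near $n=\pi^2T\approx350$. For the same duration, (16) shows that the norms of the terms in the field-free series (10) add up to more than $10^7$. This suggests that the computations saw a similar transient, although (16) does not concern the driven series itself.

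## 6. Conclusions

The gauge-invariant expansion of Bechler and Ślęczka converges for every finite pulse and every potential bounded by $Z/r$, as do the conventional length- and velocity-gauge series. In a strong field the convergence is geometric from the first term. The ratio is bounded by a multiple of $E_0^{-1/(2m+3)}$, so it is set by the flattest zero of the electric field. This power is exact for attractive potentials with a Coulomb singularity. For short-range potentials the expansion is not restricted to short pulses: its error is bounded uniformly in time, and sufficiently strong monochromatic fields ionize completely.

The estimates concern the nonrelativistic dipole Hamiltonian, and they control amplitudes in the mean-square sense rather than at individual momenta. The constants have not been optimized and deteriorate when the pulse has long weak wings, so they do not certify the spectra computed in [8] at $E_0=10$. The best dependence on $T$ for a Coulomb tail, and the best time-independent exponent for general polarization, remain open.

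## References

[1] L.V. Keldysh, Sov. Phys. JETP 20 (1965) 1307.

[2] F.H.M. Faisal, J. Phys. B 6 (1973) L89.

[3] H.R. Reiss, Phys. Rev. A 22 (1980) 1786.

[4] D.B. Milošević, G.G. Paulus, D. Bauer, W. Becker, J. Phys. B 39 (2006) R203.

[5] D. Bauer, D.B. Milošević, W. Becker, Phys. Rev. A 72 (2005) 023415.

[6] F.H.M. Faisal, J. Phys. B 40 (2007) F145.

[7] Y.V. Vanne, A. Saenz, Phys. Rev. A 79 (2009) 023421.

[8] A. Bechler, M. Ślęczka, arXiv:1008.1937; see also arXiv:0912.4966.

[9] A. Galstyan et al., Phys. Rev. A 93 (2016) 023422.

[10] Yu. Popov, A. Galstyan, F. Mota-Furtado, P.F. O'Mahony, B. Piraux, arXiv:1611.04304.

[11] A. Fring, V. Kostrykin, R. Schrader, arXiv:quant-ph/9604009.

[12] A. Fring, V. Kostrykin, R. Schrader, arXiv:quant-ph/9707059.

[13] J. Fröhlich, A. Pizzo, B. Schlein, arXiv:1004.1389, Section 3.1.

[14] C. Figueira de Morisson Faria, A. Fring, R. Schrader, arXiv:physics/9912032, and references therein.

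[15] K. Yajima, Commun. Math. Phys. 110 (1987) 415.

[16] K. Yajima, Commun. Math. Phys. 87 (1982) 331.

[17] O. Costin, J.L. Lebowitz, C. Stucchio, S. Tanveer, arXiv:0708.0635.

[18] T. Kato, Math. Ann. 162 (1966) 258.

[19] I. Rodnianski, W. Schlag, Invent. Math. 155 (2004) 451; M. Goldberg, arXiv:0708.1547.

[20] M. Beceanu, A. Soffer, arXiv:1103.0521 and arXiv:1111.4584.

[21] M. Christ, A. Kiselev, J. Funct. Anal. 179 (2001) 409.

[22] T. Kato, J. Math. Soc. Japan 5 (1953) 208; M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975, Section X.12.

[23] I.W. Herbst, Commun. Math. Phys. 53 (1977) 285.

[24] E.M. Stein, *Harmonic Analysis*, Princeton University Press, 1993, Chapter VIII, Proposition 2.
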